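\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\id}{\mathrm{id}}

\title[A short proof for a conservation law with nonlocal flux]{Well-posedness and smoothing effect for a conservation law with nonlocal flux and measure data: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Di Francesco, Fagioli, and Radici on existence, uniqueness, Wasserstein stability, and measure-to-$L^\infty$ smoothing for a nonlocal conservation law whose one-sided kernel jumps at the origin. Existence and smoothing both come from one fixed point in the cone of monotone functions. Uniqueness comes from comparing quantile curves with straight lines, for which a continuous velocity field is enough. No Lipschitz estimate on that field and no well-posedness theory for the linear continuity equation are used. The argument gives uniqueness among all solutions without atoms. As a by-product, it gives the convergence of the associated particle scheme, with rate $1/N$.
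\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the Cauchy problem for
\begin{equation}\label{eq:main}
\partial_t\rho+\partial_x\big(\rho\,W[\rho_t]\big)=0\,,\qquad W[\rho](x)=v\left(\int_\R V(x-y)\,d\rho(y)\right),
\end{equation}
where $x\in\R$, $t>0$, and $\rho_t=\rho(\cdot,t)$ is a probability measure. On the \emph{kernel} $V:\R\to\R$ we assume:
\begin{itemize}
\item[(V1)] $V=0$ on $(0,+\infty)$;
\item[(V2)] $V(0)=V(0^-)=\lambda>0$;
\item[(V3)] the restriction of $V$ to $(-\infty,0]$ is Lipschitz.
\end{itemize}
On the \emph{velocity map} $v:\R\to\R$ we assume:
\begin{itemize}
\item[(v1)] $v$ is Lipschitz;
\item[(v2)] for some $b>0$ and some interval $J\supset V(\R)$, we have $v(r_2)-v(r_1)\le -b(r_2-r_1)$ whenever $r_1\le r_2$ belong to $J$.
\end{itemize}
For $V\geq0$ one may take $J=[0,+\infty)$. The role of $J$ is discussed in Remark \ref{rem:v2}.

Equations of this type model traffic in which drivers react to the vehicles ahead. For bounded initial densities, well-posedness goes back to works such as \cite{KP}. For measure data and globally Lipschitz kernels it is proven in \cite{CL}. If the datum has an atom and the kernel has a jump, a selection principle is needed; see \cite{BCDP} for linear $v$ and the kernels $\pm\mathrm{sign}$. For \eqref{eq:main}, Di Francesco, Fagioli, and Radici \cite[Theorem 2.3]{DFR} proved that exactly one solution has a bounded density at all positive times, and they obtained explicit smoothing and stability estimates. Our aim is a simpler proof of their theorem. Numbering and comparisons refer to the arXiv version of \cite{DFR}.

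We keep the starting point of \cite{DFR}. In terms of the quantile function $X(z,t)$ of $\rho_t$, equation \eqref{eq:main} formally becomes an ordinary differential equation $\partial_tX=\A[X]$ with a Lipschitz right-hand side in $L^p(0,1)$. This reformulation and, in substance, the properties of $\A$ in Proposition \ref{prop:A} are due to those authors. They solve the equation in $L^p$, show by a first-crossing argument that the solution stays monotone in $z$, and bound its slope by a comparison principle. They then prove that $W[\rho_t]$ is Lipschitz, in order to pass between $X$ and $\rho$ by means of the linear theory of \cite[Section 8.1]{AGS}, which rests on characteristic flows and on uniqueness by duality. This last step is delicate. The Lipschitz bound involves $\|\rho_t\|_{L^\infty}$, and the definition of solution gives no control on how this norm depends on $t$.

Two observations replace these steps.

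The first is that, for a suitable constant $L$, the operator $X\mapsto\A[X]+LX$ sends every non-decreasing function to a function with slope at least $b\lambda$. We can therefore solve the Duhamel form of the equation inside the cone of non-decreasing functions. Monotonicity holds by construction, and the smoothing estimate can be read off the formula. Adding a multiple of the identity is a familiar device in ordered Banach spaces \cite{Amann}, and the weighted distance we use is Bielecki's \cite{Bielecki}.

The second is that the mass to the left of an observer who moves faster than the flow cannot decrease. Applied to observers with constant speed, this traps each curve $t\mapsto X(z,t)$ locally between two straight lines whose slopes are arbitrarily close to the velocity. So every solution without atoms satisfies the quantile equation at every point, and the linear theory is not needed. This is a form of the classical finite speed of propagation argument. The principle that quantiles provide Lagrangian trajectories in one dimension is itself known; see \cite{Gusev} for nearly incompressible fields and \cite{BJ} for absolutely continuous curves of measures.

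Besides the basic facts on quantiles recalled below, our tools are the contraction principle and Gronwall's lemma. The note is arranged as follows.
\begin{itemize}
\item Section \ref{sec:prelim} fixes the notation and states the well-posedness result, Theorem \ref{thm:main}, and the particle approximation result, Theorem \ref{thm:DPA}.
\item Section \ref{sec:proof} contains the whole proof of Theorem \ref{thm:main}. The two observations above are Propositions \ref{prop:fixed} and \ref{prop:char}.
\item Section \ref{sec:DPA} deduces Theorem \ref{thm:DPA} from the same estimates. Appendix \ref{app} contains an example concerning (v2).
\end{itemize}

\section{Preliminaries and statements of the results}\label{sec:prelim}

\subsection{Quantile functions and Wasserstein distances on the line}

For a probability measure $\rho$ on $\R$ and $z\in(0,1)$, set
\[
F_\rho(x)=\rho((-\infty,x])\,,\qquad X_\rho(z)=\inf\{x\in\R:\ F_\rho(x)\ge z\}\,.
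\]
Since $F_\rho$ is non-decreasing and right-continuous,
\begin{equation}\label{eq:inverse}
X_\rho(z)\le x\quad\Longleftrightarrow\quad F_\rho(x)\ge z\,.
\end{equation}
Hence $\rho$ is the image under $X_\rho$ of the Lebesgue measure on $(0,1)$. In particular, $X_\rho$ is strictly increasing if $\rho$ has no atoms.

Fix $p\in[1,+\infty]$. Let $\Prob_p(\R)$ be the set of probability measures with finite $p$-th moment (with compact support if $p=+\infty$). Let $\K_p$ be the closed convex cone of non-decreasing functions in $L^p(0,1)$; we always use non-decreasing representatives. The map $\rho\mapsto X_\rho$ is a bijection from $\Prob_p(\R)$ onto $\K_p$, and the $p$-Wasserstein distance is given by
\begin{equation}\label{eq:isometry}
\W_p(\rho,\mu)=\|X_\rho-X_\mu\|_p\,,
\end{equation}
see \cite[Chapter 2]{Santambrogio}. We have $\W_1\le\W_p$, and convergence in $\W_1$ implies weak convergence.

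\subsection{The equation in the quantile variable}

Following \cite{DFR}, we remove the jump of the kernel by setting
\[
U(x)=V(\min\{x,0\})\,,\qquad\text{so that}\qquad V=U-\lambda\mathbf 1_{(0,+\infty)}\,.
\]
The function $U$ is Lipschitz on $\R$, with $[U]_\Lip=[V]_{\Lip((-\infty,0])}$. For $X\in\K_p$ we define
\[
\A[X](z)=v(w_X(z))\,,\qquad w_X(z)=\int_0^1U(X(z)-X(\zeta))\,d\zeta-\lambda z\,.
\]
We write $\id(z)=z$, $X(t)=X(\cdot,t)$, and
\[
L=[v]_\Lip[U]_\Lip\,,\qquad \sigma(t)=b\lambda\int_0^te^{-Ls}\,ds\,.
\]

\subsection{Dissipative measure solutions: the well-posedness theorem}

Let $\Omega=\R\times(0,+\infty)$.

\begin{defn}\label{def:sol}
A \emph{non-atomic solution} with datum $\rho_0\in\Prob_p(\R)$ is a curve $\rho\in C([0,+\infty);\Prob_p(\R))$ starting at $\rho_0$, such that $\rho_t$ has no atoms for $t>0$ and
\begin{equation}\label{eq:weak}
\int_0^{+\infty}\!\!\int_\R\big(\partial_t\varphi+W[\rho_t]\,\partial_x\varphi\big)\,d\rho_t\,dt=0\qquad\text{for all }\varphi\in C^1_c(\Omega)\,.
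\end{equation}
It is a \emph{dissipative measure solution} if moreover $\rho_t\in L^\infty(\R)$ for every $t>0$.
\end{defn}

The second notion is that of \cite[Definition 2.1]{DFR}.

\begin{thm}\label{thm:main}
Let $p\in[1,+\infty]$ and $\rho_0\in\Prob_p(\R)$. Equation \eqref{eq:main} has exactly one dissipative measure solution $\rho$ with datum $\rho_0$, and $\rho$ is also the only non-atomic solution with this datum. It has the following properties.
\begin{itemize}
\item[(i)] The function $X(z,t)=X_{\rho_t}(z)$ satisfies $X(0)=X_{\rho_0}$ and, for all $z\in(0,1)$ and $t>0$,
\begin{equation}\label{eq:quantile}
\partial_tX(z,t)=v\left(\int_0^1U(X(z,t)-X(\zeta,t))\,d\zeta-\lambda z\right).
\end{equation}
\item[(ii)] For all $t>0$,
\begin{equation}\label{eq:smoothing}
\|\rho_t\|_{L^\infty(\R)}\le\frac1{\sigma(t)}=\frac{L}{b\lambda}\big(1-e^{-Lt}\big)^{-1},
\end{equation}
where the last expression means $1/(b\lambda t)$ if $L=0$. In particular, $\rho\in L^\infty_{\mathrm{loc}}((0,+\infty);L^\infty(\R))$.
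\item[(iii)] If $\mu$ is the solution with datum $\mu_0\in\Prob_p(\R)$, then for all $t\geq0$
\begin{equation}\label{eq:stability}
\W_p(\rho_t,\mu_t)\le e^{2Lt}\,\W_p(\rho_0,\mu_0)\,.
\end{equation}
\end{itemize}
\end{thm}

In \cite[Theorem 2.3]{DFR}, uniqueness is stated among dissipative solutions, \eqref{eq:quantile} holds almost everywhere, and the constant in \eqref{eq:stability} is $2^{1+1/p}L\geq 2L$.

\begin{rem}[The interval $J$]\label{rem:v2}
In \cite{DFR} the inequality in (v2) is written for $0\le r_1\le r_2$, and it is then applied to values of the nonlocal term regardless of their sign. Our formulation covers both ways of reading this: $V\ge0$ with $J=[0,+\infty)$, and $V$ of any sign with $J=\R$. If $V$ changes sign and the inequality holds on $[0,+\infty)$ only, a solution need not exist, see Appendix \ref{app}. The proofs of uniqueness, (i), and (iii) do not use (v2).
\end{rem}

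\subsection{Particle approximation: an error estimate}

Let $\rho_0$ have compact support, of diameter $D_0$, and extend $X_{\rho_0}$ to $z=0$ and $z=1$ by its one-sided limits. The scheme of \cite{DFR} is the globally Lipschitz system
\begin{equation}\label{eq:particles}
\dot x_i=v\left(\frac1N\sum_{k=0}^NU(x_i-x_k)-\lambda\frac{i+1}N\right),\qquad x_i(0)=X_{\rho_0}(i/N)\,,\qquad i=0,\dots,N\,.
\end{equation}
The next statement is a quantitative form of \cite[Theorem 2.4]{DFR}.

\begin{thm}\label{thm:DPA}
The solution of \eqref{eq:particles} satisfies $x_{i+1}(t)-x_i(t)\ge\sigma(t)/N$ and $\dot x_i=v\big(\frac1N\sum_{k>i}V(x_i-x_k)\big)$. For $t>0$, the density
\[
\rho^N_t=\sum_{i=0}^{N-1}\frac{\mathbf 1_{[x_i(t),x_{i+1}(t))}}{N(x_{i+1}(t)-x_i(t))}
\]
is bounded by $1/\sigma(t)$ and, with $\rho$ as in Theorem \ref{thm:main},
\begin{equation}\label{eq:rate}
\W_1(\rho^N_t,\rho_t)\le\frac2N\,e^{2Lt}\big(D_0+\lambda[v]_\Lip\,t\big)\,.
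\end{equation}
Moreover, $\rho^N\to\rho$ weakly-$*$ in $L^\infty(\R\times[\delta,+\infty))$ for every $\delta>0$.
\end{thm}

\section{Existence, uniqueness, and stability of dissipative measure solutions}\label{sec:proof}

We begin with three properties of the operator $\A$.

\begin{prop}\label{prop:A}
Let $X,Y\in\K_p$. Then:
\begin{itemize}
\item[(a)] $\A[X]\in L^p(0,1)$ and $\|\A[X]-\A[Y]\|_p\le2L\|X-Y\|_p$;
\item[(b)] $\A[X]+LX-b\lambda\,\id\in\K_p$;
\item[(c)] if $X=X_\rho$ and $\rho$ has no atoms, then $\A[X]=W[\rho]\circ X$.
\end{itemize}
\end{prop}

\begin{proof}
Item (a) holds because $\A[0]$ is bounded and $|\A[X]-\A[Y]|\le L\big(|X-Y|+\|X-Y\|_1\big)$ pointwise.

Since $U=\lambda$ on $[0,+\infty)$, $U=V$ on $(-\infty,0]$, and $X$ is non-decreasing,
\begin{equation}\label{eq:w}
w_X(z)=\int_z^1V(X(z)-X(\zeta))\,d\zeta\,.
\end{equation}
In case (c) the function $X$ is strictly increasing, so this integrand vanishes for $\zeta<z$. Thus $w_X(z)=(V*\rho)(X(z))$, which proves (c).

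By \eqref{eq:w}, $w_X(z)$ is an average of values of $V$ (the value $0$ taking the remaining weight $z$), so it lies in $J$. Let $\Delta$ denote the increment between two points $z_1<z_2$. By (v1) and (v2), $\Delta\A[X]=-k\,\Delta w_X$ for some $k\in[b,[v]_\Lip]$. As $\Delta w_X\le[U]_\Lip\Delta X-\lambda\Delta z$, we get $\Delta\A[X]\ge-L\,\Delta X+b\lambda\,\Delta z$, which is (b).
\end{proof}

The next proposition produces the solution together with its slope bound.

\begin{prop}\label{prop:fixed}
For every $\overline X\in\K_p$ there is $X\in C^1([0,+\infty);L^p(0,1))$ such that $X(0)=\overline X$ and
\[
\partial_tX(t)=\A[X(t)]\,,\qquad X(t)-\sigma(t)\,\id\in\K_p\qquad\text{for all }t\ge0\,.
\]
\end{prop}

\begin{proof}
Put $\B[X]=\A[X]+LX$. For $T>0$ and $X\in C([0,T];\K_p)$, let
\[
(\Gamma X)(t)=e^{-Lt}\,\overline X+\int_0^te^{-L(t-s)}\B[X(s)]\,ds\,.
\]
Since $\K_p$ is a closed convex cone, Proposition \ref{prop:A}(b) gives
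\begin{equation}\label{eq:cone}
(\Gamma X)(t)-\sigma(t)\,\id=e^{-Lt}\,\overline X+\int_0^te^{-L(t-s)}\big(\B[X(s)]-b\lambda\,\id\big)\,ds\in\K_p\,.
\end{equation}
In particular, $\Gamma$ maps $C([0,T];\K_p)$ into itself. This space is complete for the distance $d(X,Y)=\max_te^{-3Lt}\|X(t)-Y(t)\|_p$. As $\B$ is $3L$-Lipschitz,
\[
d(\Gamma X,\Gamma Y)\le d(X,Y)\int_0^T3Le^{-4Ls}\,ds\le\tfrac34\,d(X,Y)\,.
\]
So $\Gamma$ has a unique fixed point for each $T$, and these fixed points define one curve $X$ on $[0,+\infty)$. Differentiating $X=\Gamma X$ gives $\partial_tX=-LX+\B[X]=\A[X]$, and \eqref{eq:cone} gives the slope bound.
\end{proof}

We now show that every solution of the PDE obeys the quantile equation.

\begin{prop}\label{prop:char}
Let $\rho$ be a non-atomic solution and $X(z,t)=X_{\rho_t}(z)$. For every $z\in(0,1)$, the function $X(z,\cdot)$ is of class $C^1$ on $(0,+\infty)$ and satisfies \eqref{eq:quantile}.
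\end{prop}

\begin{proof}
Set $F(x,t)=F_{\rho_t}(x)$ and $G(x,t)=W[\rho_t](x)$ on $\Omega$. Since $\rho_t$ has no atoms and is weakly continuous in $t$, the function $F$ is continuous in each variable. Being monotone in $x$, it is jointly continuous. So is $G=v(U*\rho_t-\lambda F)$, because
\[
|(U*\rho_t)(x)-(U*\rho_s)(y)|\le[U]_\Lip\big(|x-y|+\W_1(\rho_t,\rho_s)\big)\,.
\]

Take $\psi\in C_c^\infty(\Omega)$, and $\chi\in C^\infty_c(\R)$ with $\chi(0)=1$. We use $\varphi(x,t)=\chi(x/R)\int_x^{+\infty}\psi(y,t)\,dy$ in \eqref{eq:weak}. The term containing $\chi'$ is $O(1/R)$, since $\int|G|\,d\rho_t=\|\A[X(t)]\|_1$ is locally bounded in $t$ by Proposition \ref{prop:A}(a),(c). Letting $R\to+\infty$ and using Fubini's theorem, we find $\iint F\,\partial_t\psi\,dx\,dt=\iint G\psi\,d\rho_t\,dt$, that is, $\partial_tF=-G\rho$. Since $\partial_xF=\rho$, for every $c\in\R$ we have
\begin{equation}\label{eq:observer}
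(\partial_t+c\,\partial_x)F=(c-G)\,\rho\qquad\text{in }\mathcal D'(\Omega)\,.
\end{equation}

Fix $z\in(0,1)$ and $t>0$, put $x_0=X(z,t)$, and let $c>G(x_0,t)$. The right-hand side of \eqref{eq:observer} is nonnegative near $(x_0,t)$. Hence there is $\delta>0$ such that
\[
h\mapsto F(x+ch,t+h)\quad\text{is non-decreasing on $(-\delta,\delta)$ whenever $|x-x_0|<\delta$}\,.
\]
Indeed, this holds for the mollifications of $F$, which converge to $F$ pointwise. We now apply \eqref{eq:inverse}.
\begin{itemize}
\item If $0<h<\delta$, then $F(x_0+ch,t+h)\ge F(x_0,t)\ge z$. Thus $X(z,t+h)\le x_0+ch$.
\item If $-\delta<h<0$ and $x_0-\delta<x<x_0$, then $F(x+ch,t+h)\le F(x,t)<z$. Thus $X(z,t+h)>x+ch$, and letting $x\nearrow x_0$ gives $X(z,t+h)\ge x_0+ch$.
\end{itemize}
In both cases,
\[
\frac{X(z,t+h)-X(z,t)}{h}\le c\,.
\]
If instead $c<G(x_0,t)$, then $F$ is non-increasing along these lines. The first argument now applies to $h<0$ and the second to $h>0$, so the quotient is at least $c$ for small $h\neq0$. Therefore $\partial_tX(z,t)$ exists and equals $G(X(z,t),t)$. This expression is continuous in $t$, and it equals $\A[X(t)](z)$ by Proposition \ref{prop:A}(c).
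\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step 1 - Existence and smoothing.} Take $X$ from Proposition \ref{prop:fixed} with $\overline X=X_{\rho_0}$, and let $\rho_t$ be the measure with quantile function $X(t)$. By \eqref{eq:isometry}, $\rho$ is a continuous curve in $\Prob_p(\R)$ starting at $\rho_0$. For $t>0$ the difference quotients of $X(t)$ are at least $\sigma(t)$, so every interval $I$ satisfies
\[
\rho_t(I)=|\{z:\ X(z,t)\in I\}|\le|I|/\sigma(t)\,.
\]
This proves (ii). Next, let $\varphi\in C^1_c(\Omega)$. We have $X(t+h)=X(t)+h\A[X(t)]+o(h)$ in $L^1$, and $\varphi$ is Lipschitz. Dominated convergence and Proposition \ref{prop:A}(c) therefore give, for $t>0$,
\[
\frac{d}{dt}\int_0^1\varphi(X,t)\,dz=\int_0^1\big(\partial_t\varphi(X,t)+\A[X]\,\partial_x\varphi(X,t)\big)\,dz=\int_\R\big(\partial_t\varphi+W[\rho_t]\,\partial_x\varphi\big)\,d\rho_t\,.
\]
This derivative is bounded, and integrating it in time yields \eqref{eq:weak}. So $\rho$ is a dissipative measure solution.

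\smallskip\noindent
\textbf{Step 2 - Stability and uniqueness.} Let $\rho,\mu$ be any two non-atomic solutions, with quantile functions $X,Y$. Both satisfy (i) by Proposition \ref{prop:char}. We integrate \eqref{eq:quantile} over $[s,t]\subset(0,+\infty)$ and use Minkowski's inequality and Proposition \ref{prop:A}(a) to obtain
\[
\|X(t)-Y(t)\|_p\le\|X(s)-Y(s)\|_p+2L\int_s^t\|X(\tau)-Y(\tau)\|_p\,d\tau\,.
\]
Both curves are continuous in $L^p$ up to time $0$, so we may let $s\searrow0$. Gronwall's lemma and \eqref{eq:isometry} give \eqref{eq:stability}. Uniqueness is the case $\rho_0=\mu_0$.
\end{proof}

\section{Convergence of the particle approximation}\label{sec:DPA}

The particles solve the quantile equation up to an error of order $1/N$. A stability argument in the manner of Dobrushin \cite{Dobrushin} can then replace the compactness and consistency analysis of \cite{DFR}.

\begin{proof}[Proof of Theorem \ref{thm:DPA}]
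\textbf{Step 1 - Discrete smoothing.} On the cone $\{x_0\le\dots\le x_N\}\subset\R^{N+1}$, the argument of $v$ in \eqref{eq:particles} equals
\[
w_i=\frac1N\sum_{k=1}^NU(x_i-x_k)-\lambda\frac iN=\frac1N\sum_{k>i}V(x_i-x_k)\in J\,.
\]
This is $w_X(z)$ with $z$ restricted to the points $i/N$ and with $d\zeta$ replaced by $\frac1N\sum_{k=1}^N\delta_{k/N}$. With these replacements and the maximum norm on $\R^{N+1}$, the proofs of Proposition \ref{prop:A}(a),(b) and Proposition \ref{prop:fixed} are unchanged. They give a solution of \eqref{eq:particles}, necessarily the only one, with $x_{i+1}-x_i\ge\sigma(t)/N$. The equation in terms of $V$ and the bound $\rho^N_t\le1/\sigma(t)$ follow.

\smallskip\noindent
\textbf{Step 2 - Error estimate.} Let $D=x_N-x_0$ and $E(t)=e^{2Lt}(D_0+\lambda[v]_\Lip t)$. From
\[
\dot D\le[v]_\Lip|w_N-w_0|\le LD+\lambda[v]_\Lip
\]
we get $D\le E$. Define $X^N(z,t)=x_i(t)$ on the cell $(i-1)/N<z\le i/N$, for $i=1,\dots,N$. On this cell the quantile function of $\rho^N_t$ lies between $x_{i-1}(t)$ and $x_i(t)$, while $X_{\rho_0}$ lies between $x_{i-1}(0)$ and $x_i(0)$. Hence
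\[
\|X_{\rho^N_t}-X^N(t)\|_1\le E(t)/N\,,\qquad\|X^N(0)-X_{\rho_0}\|_1\le D_0/N\,.
\]
On the same cell $|w_{X^N}-w_i|\le\lambda/N$, so $|\partial_tX^N-\A[X^N]|\le\lambda[v]_\Lip/N$. Proposition \ref{prop:A}(a) and Gronwall's lemma now give $\|X^N(t)-X_{\rho_t}\|_1\le E(t)/N$, and \eqref{eq:rate} follows by the triangle inequality. Finally, \eqref{eq:rate} implies $\rho^N\to\rho$ in $\mathcal D'(\Omega)$. Since $\rho^N_t\le1/\sigma(\delta)$ for $t\ge\delta$, the convergence is weak-$*$ in $L^\infty(\R\times[\delta,+\infty))$.
\end{proof}

\appendix
\section{An example on assumption (v2)}\label{app}

Take
\[
V(x)=(1+x)\mathbf 1_{(-\infty,0]}(x)\,,\qquad v(r)=-\max\{r,0\}\,,\qquad\rho_0=\tfrac12(\delta_0+\delta_6)\,.
\]
Then (V1)--(V3) and (v1) hold, and the inequality in (v2) holds on $[0,+\infty)$ with $b=1$. Suppose that $\rho$ is a non-atomic solution with this datum. Its mean is continuous in time and starts at $3$, so it exceeds $2$ on some interval $[0,\tau)$. Since $V(x)\le1+x$ on $\R$, we have $(V*\rho_t)(x)<x-1$ for $t<\tau$. The velocity therefore vanishes on $(-\infty,1)\times(0,\tau)$. By \eqref{eq:weak} and continuity at $t=0$, the measures $\rho_t$ and $\rho_0$ agree on $(-\infty,1)$ for $t<\tau$. Thus $\rho_t(\{0\})=1/2$, a contradiction.

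\end{document}
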